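# Exact Scalar Field Inflation ACT Attractors for a General $n_s(r)$ Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inflationary potentials compatible with the ACT data were recently constructed by imposing a relation $n_s=f(r)$, for a few simple functions $f$ and at leading order in slow roll. In this work we solve the problem for general $f$, with no slow-roll approximation. We prove that every continuous curve $n_s=f(r)$ in the wedge $r/4\le 1-n_s\le 1/10$, $r\le0.15$, is traced exactly by the linear scalar and tensor spectra of a canonical inflaton with a real-analytic potential. The wedge contains the whole region favored by ACT and BICEP/Keck. If $|rf'(r)|\le1/10$, the potential is unique once the spectrum beyond the end of the curve is fixed, and it is the limit of a geometrically convergent iteration. For smooth curves, ending inflation $N$ $e$-folds after a mode leaves the horizon changes the relation only at order $e^{-1.96N}$.

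## I. Introduction

Inflation [1] converts vacuum fluctuations into primordial scalar and tensor spectra. The cosmic microwave background tests it mainly through the scalar spectral index $n_s$ and the tensor-to-scalar ratio $r$. The ACT analysis [2] gives

$$n_s=0.9743\pm0.0034,\tag{1}$$

and the BICEP/Keck bound [3] is

$$r<0.036 .\tag{2}$$

The value (1) depends on the data combination [4], but it lies above the prediction of the usual plateau models and has prompted a search for alternatives.

Oikonomou [5] proposed to start from a curve $n_s=f(r)$ and derive the potential from it. Using the leading slow-roll formulas, he solved the cases $f=1-\alpha r$ and $f=1-\beta r-\gamma\sqrt r$, besides the plateau case, and found ACT-compatible models. Related slow-roll reconstructions start from $n_s(N)$ [6] or from a curvature function of the potential [7].

Slow-roll corrections are known at first order [8], at third order [9], and now at any finite order [10]. Finite-order formulas do not show that any potential obeys the relation exactly, or that the relation singles one out. Exact spectra are known for special models [11–13]. In particular, Starobinsky [12] found potentials with $n_s=1$ exactly. Inverse scattering [14,15] recovers the effective potential of the mode equation from a known spectrum. In the $n_s(r)$ problem neither spectrum is known, and both must come from the same background.

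In this work we solve the exact problem for a general continuous $f$, with explicit constants. We use the Gel'fand–Levitan theorem [16] and the extremal characterization of reproducing kernels from Krein–de Branges theory [17], both of which are classical. The new steps are a Lipschitz estimate for the inverse map from $n_s(k)$ to the background, with no loss of derivatives, and the fixed-point argument that it makes possible.

## II. Slow-Roll Attractors and the Exact $n_s(r)$ Relation

We use reduced Planck units. At leading order $r=16\epsilon$ and $d\ln r/d\ln k=1-n_s-r/8$. The slow-roll problem of Ref. [5] is therefore solved by quadratures:

$$d\phi=\pm\frac{dr}{\sqrt{8r}\,(1-f-r/8)},\qquad d\ln V=-\frac{dr}{8\,(1-f-r/8)} .\tag{3}$$

The exact problem is not a differential equation, because each mode depends on the whole expansion history. We now put it in a form that can be solved.

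### A. Methodology for Exact $n_s(r)$ Attractors

Consider a canonical, minimally coupled scalar field in a flat FRW spacetime. Let $\tau\in(0,\infty)$ be minus the conformal time, with $a\to\infty$ as $\tau\to0$. A prime on a function of time denotes $d/d\tau$. With $b=1/a$ we have $H=b'$ and $\epsilon=-\dot H/H^2=bH'/H^2$. Define

$$q=\frac{\tau H'}{H},\qquad \theta=\frac{b}{\tau H}=\int_0^1\frac{H(\tau t)}{H(\tau)}\,dt .\tag{4}$$

The variable $u$ stands for $-\ln\tau$ in background quantities and for $\ln k$ in spectra. The field equations give

$$\epsilon=\theta q,\qquad z^2\equiv2\epsilon a^2=\frac{2q}{\theta\tau^2H^2},\qquad V=(3-\epsilon)H^2,\qquad \Big|\frac{d\phi}{du}\Big|=\sqrt{\frac{2q}{\theta}} .\tag{5}$$

A positive function $q(u)$ thus fixes $V(\phi)$ on the traversed field range, up to a constant factor and a shift or reflection of $\phi$. Since $(\tau\theta)'=1-\epsilon$, the bound $0<\epsilon\le1/51$ implies $q\le1/50$. In turn, $0\le q\le1/50$ implies $50/51\le\theta\le1$.

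The modes obey $(y^2\zeta')'+k^2y^2\zeta=0$, with pump field $y=z$ for scalars and $y=a$ for tensors. We use the dual variables [18] $p=1/y$ and $\xi=y\zeta'/k$, for which

$$\xi''+(k^2-U)\xi=0,\qquad U=\frac{p''}{p},\qquad \zeta=\frac{p'\xi-p\xi'}{k}.\tag{6}$$

The Bunch–Davies mode is the limit, as ${\rm Im}\,k\to0^+$, of the solution that is square integrable at $\tau=\infty$. It is normalized by ${\rm Im}(\bar\xi\xi')=1/2$. When $U=O(\tau^{-2})$, it is the familiar solution $\xi\simeq e^{ik\tau}/\sqrt{2k}$. The spectra are

$$P[y]=\frac{k^3}{2\pi^2}|\zeta(\tau=0)|^2,\qquad P_s=P[z],\qquad P_t=8P[a],$$

and $r=P_t/P_s$. We write $g=1-n_s=-d\ln P_s/du$.

Let $\mathcal G$ be the set of measurable functions $0\le g\le1/10$ that vanish for large $u$. We call a background with $0<\epsilon\le1/51$ **admissible** if:

- **(A1)** for $p=1/z$, the function $U$ is continuous on $[0,\infty)$, with $p(0)=0$ and $p'(0)>0$;
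- **(A2)** the scalar Bunch–Davies mode exists for all $k>0$, and $g\in\mathcal G$.

For functions of $u$ we use the notation

$$h_u(t)=h(u+t),\qquad \|h\|=\sup_u e^{-|u|/4}|h(u)|,$$

and we set $\omega(x)=\max(x,1/x)^{1/4}$. In the next two subsections $\delta$ is the derivative along a straight segment between two functions, so bounds on it are Lipschitz bounds.

### B. The Exact Tensor Spectrum

**Lemma 1.** *For measurable $0\le q\le1/50$ there is a functional $T$, with $T[0]=0$, such that*

$$P_t(k)=\frac{2H(1/k)^2}{\pi^2}\,e^{T[q_u]},\qquad |\delta T|\le6\|\delta q\|,\qquad |\delta\theta(\tau)|\le\tfrac43\,\omega(\tau)\|\delta q\| .\tag{7}$$

*In particular, $|T|\le0.12$.*

*Proof.* Put $E=\|\delta q\|$. Equation (4) gives $|\delta\theta|\le\tau^{-1}\int_0^\tau|\delta q|\,d\tau\le\frac43\omega E$. Hence $|\delta(1/\theta)|\le1.39\,\omega E$.

By scaling we may take $k=1$. For tensors $U=q/(\theta\tau^2)$. Let $Y=b\sigma$ solve Eq. (6) with $\sigma(0)=1$. The constant Wronskian $Y'\xi-Y\xi'$ equals $\zeta(0)$. Evaluating it at $\tau\to\infty$ gives $P_t=(2/\pi^2)\lim(Y^2+Y'^2)$.

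Set $v=-\sigma'/\sigma$ for $\tau\le1$ and $\tan\Phi=Y/Y'$ for $\tau\ge1$. Then

$$v'=1+v^2-\frac{2v}{\theta\tau},\qquad \Phi'=1-U\sin^2\Phi,\qquad [\ln(Y^2+Y'^2)]'=U\sin2\Phi .$$

At $\tau=1$ we have $(Y,Y')=H\sigma X$ with $X=(\theta,1-\theta v)$. Therefore

$$T=-2\int_0^1v\,d\tau+\ln|X|^2+\int_1^\infty U\sin2\Phi\,d\tau .\tag{8}$$

This vanishes for $q=0$, when $Y=H\sin\tau$. We vary the three terms in turn.

On $(0,1]$ we have $0\le v\le0.4\tau$, because these two bounds are a subsolution and a supersolution. The equation

$$\delta v'=-2\Big(\frac1{\theta\tau}-v\Big)\delta v-\frac{2v}{\tau}\,\delta(1/\theta)$$

then has damping at least $1.2/\tau$ and source at most $1.12E\tau^{-1/4}$. Thus $|\delta v|\le0.58E\tau^{3/4}$, and the first term of (8) varies by at most $0.67E$.

Next, $|X|\ge1.149$ and $|\delta X|\le1.74E$. The second term varies by at most $3.04E$, and $|\delta\Phi(1)|\le1.52E$.

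Finally, $\int_1^\infty U\le0.0204$ and $\int_1^\infty|\delta U|\le1.4E$. Gronwall's inequality gives $|\delta\Phi|\le3E$, so the third term varies by at most $1.53E$. The three contributions sum to less than $6E$. ∎

### C. The Exact Scalar Spectrum and Its Inversion

We quote two classical results on $L=-d^2/d\tau^2+U$, with $U$ continuous on $[0,\infty)$ and a Dirichlet condition at $0$. Let $\psi(k,\tau)$ solve $L\psi=k^2\psi$ with $\psi=0$ and $\psi'=1$ at $\tau=0$.

**Weyl theory [16,19].** If $L$ is bounded below on compactly supported functions, it is essentially self-adjoint there. The transform $j\mapsto F(k)=\int j\psi\,d\tau$ is unitary onto $L^2$ of the spectral measure. For $k>0$ the absolutely continuous part of this measure is $(2/\pi)k\,{\rm Im}\,m\,dk$, where $m=\xi'(0)/\xi(0)$. The singular part is carried by the points where ${\rm Im}\,m$ is infinite. Also, $\psi$ is obtained from $\sin(k\tau)/k$ by a Volterra operator. Hence the transforms of $L^2(0,\tau)$ form the following space, which does not depend on $U$:

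$$\mathcal E_\tau=\Big\{\int_0^\tau j(s)\,\frac{\sin ks}{k}\,ds\ :\ j\in L^2(0,\tau)\Big\}.$$

**Gel'fand–Levitan theorem [16].** If $w(k)$ is positive, bounded and equal to $1$ for large $k$, then $(2/\pi)k^2w\,dk$ is the spectral measure of such an operator. Its potential is $U=2\frac{d}{d\tau}K(\tau,\tau)$, where $K$ is the unique solution of

$$K(\tau,s)+\Omega(\tau,s)+\int_0^\tau K(\tau,t)\Omega(t,s)\,dt=0,\qquad \Omega(\tau,s)=\frac2\pi\int_0^\infty(w-1)\sin k\tau\,\sin ks\,dk .$$

Here $\Omega$ is entire, so $U$ is real-analytic.

For $g\in\mathcal G$ put $W(\kappa)=\exp\int_0^{\ln\kappa}g(t)\,dt$ and define

$$e^{A[g]}=\min_{F\in\mathcal E_1,\ F(0)=1}\ \frac{2}{3\pi}\int_0^\infty F^2\kappa^2W\,d\kappa .\tag{9}$$

Let $\langle\cdot\rangle$ be the average in the probability measure proportional to $F^2\kappa^2W\,d\kappa$, with $F$ the minimizer. Set

$$B[g]=A[g]-\ln\Big(1+\tfrac13\langle g(\ln\kappa)\rangle\Big).\tag{10}$$

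**Lemma 2.** *Let $g\in\mathcal G$ and $P(k)=P(1)\exp(-\int_0^{\ln k}g)$. There is a real-analytic pump $z$ that satisfies (A1) and has $P[z]=P$. This pump, and the pump of any admissible background with spectrum $P$, is given by*

$$z^{-2}=4\pi^2\tau^2P(1/\tau)\,e^{-B[g_u]} .\tag{11}$$

*Moreover,*

$$B[0]=0,\qquad B\le0.26,\qquad |\delta B|\le5\|\delta g\| .\tag{12}$$

*Proof. Step 1: the spectral measure.* Under (A1), Eq. (6) gives $\zeta(0)=p'(0)\xi(0)/k$. The normalization gives $|\xi(0)|^2\,{\rm Im}\,m=1/2$. Hence

$${\rm Im}\,m=\frac{k\,p'(0)^2}{4\pi^2P[z]} .\tag{13}$$

Apply the Gel'fand–Levitan theorem with $w=P(\infty)/P$, and set $p=2\pi\sqrt{P(\infty)}\,\psi(0,\tau)$. The spectrum of $L$ is nonnegative, so $p>0$ for $\tau>0$ by Sturm's theorem. Since $w$ is locally Lipschitz, $m$ has finite boundary values for all $k>0$, with ${\rm Im}\,m=kw$. Equation (13) gives $P[z]=P$.

For an admissible background the spectral measure is also purely absolutely continuous. There is no negative spectrum because $p>0$. There is no zero eigenvalue because $p\notin L^2$, by Eq. (5). There is no singular spectrum at $k>0$, by (A2). In both cases the measure is therefore $p'(0)^2k^2dk/(2\pi^3P)$.

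*Step 2: the inversion formula.* Put $Z(\tau)=\int_0^\tau p^2$. For $j\in L^2(0,\tau)$ we have $F(0)=\int jp/p'(0)$. The Parseval and Cauchy–Schwarz relations give

$$\frac1{Z(\tau)}=\min_{F\in\mathcal E_\tau,\ F(0)=1}\int_0^\infty\frac{F^2k^2\,dk}{2\pi^3P(k)}=\frac{3\,e^{A[g_u]}}{4\pi^2\tau^3P(1/\tau)},\tag{14}$$

where the last step uses $\kappa=k\tau$. The minimum is attained for $j\propto p$ on $(0,\tau)$. The case $U=0$ shows that $A[0]=0$.

Now freeze the minimizer as a function of $\kappa$ and vary $\tau$. The integral is differentiable and touches $1/Z$ from above, so the two derivatives agree. This gives

$$\frac{\tau Z'}{Z}=3+\langle g_u\rangle\in[3,\,3.1],\tag{15}$$

with the average taken for the function $g_u$. Since $Z'=z^{-2}$, Eq. (11) follows.

*Step 3: a moment bound.* We claim that $\langle\omega(\kappa)^2\rangle\le3.5$ for all $g\in\mathcal G$. Normalize $Z(1)=1$. By Step 2, $\langle\cdot\rangle$ is the spectral average of $\kappa=\sqrt L$ in the unit vector $j_0=p\,\mathbf 1_{(0,1)}$.

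Equation (15) gives $Z\le\tau^3$ and $p^2\le3.1$ for $\tau\le1$. It also gives $Z\ge\tau^3$ for $\tau\ge1$, and $p^2\ge3Z/\tau$ everywhere. For compactly supported $j=p\nu$, integration by parts gives $\|\sqrt L\,j\|_2^2=\int p^2\nu'^2$.

For $x\ge\sqrt3$, let $\nu$ equal $1$ up to $\tau=1-\sqrt3/x$, fall linearly to $0$ at $\tau=1$, and vanish afterwards. The spectral theorem gives

$$\Big\langle\frac{\kappa^2}{\kappa^2+x^2}\Big\rangle\le\|j_0-j\|_2^2+x^{-2}\|\sqrt L\,j\|_2^2\le\frac{3.6}{x}.$$

The left side is also at most $1$. Therefore

$$\langle\kappa^{1/2}\rangle=\frac{\sqrt2}{\pi}\int_0^\infty\Big\langle\frac{\kappa^2}{\kappa^2+x^2}\Big\rangle\frac{dx}{\sqrt x}\le\frac{4\sqrt{7.2}}{\pi}<3.42 .$$

For small $\kappa$, use $(j_0,p\nu)=-\int_0^\infty Z(\min(\tau,1))\,\nu'\,d\tau$. The Cauchy–Schwarz inequality gives

$$\langle\kappa^{-2}\rangle=\sup_j\frac{(j_0,j)^2}{\|\sqrt L\,j\|_2^2}\le\int_0^\infty\frac{Z(\min(\tau,1))^2}{p^2}\,d\tau\le\frac1{15}+\frac13=\frac25 .$$

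Since $\omega^2\le\kappa^{1/2}+0.19\,\kappa^{-2}$, the claim follows.

*Step 4: the Lipschitz bound.* Put $G=\|\delta g\|$ and $h=\delta\ln W$, so that $|h|\le4G(\omega-1)$. Along a segment in $\mathcal G$, the quadratic form in (9) is coercive and varies smoothly, so the minimizer is differentiable. Its stationarity gives $\delta A=\langle h\rangle$, and hence

$$|\delta A|\le4(\sqrt{3.5}-1)G<3.5G .$$

Let $\Pi$ be the orthogonal projection in $L^2(\kappa^2W d\kappa)$ onto the functions of $\mathcal E_1$ that vanish at $0$. Minimality means $\Pi F=0$. Varying this condition gives $\delta F=-\Pi(hF)$. Consequently,

$$\delta\langle g\rangle=\langle\delta g\rangle+\frac{\big((g-\langle g\rangle)F,\ (1-2\Pi)hF\big)}{(F,F)} .$$

The operator $1-2\Pi$ is unitary. The standard deviation of $g$ is at most $1/20$, and $\langle h^2\rangle\le16G^2(\langle\omega^2\rangle-1)\le40G^2$. Thus

$$|\delta\langle g\rangle|\le\big(\sqrt{3.5}+\sqrt{40}/20\big)G<2.2G,$$

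and $|\delta B|\le(3.5+2.2/3)G<5G$.

Finally, along the segment from $0$ to $g$ we have $h\le\frac15\ln\omega^2$. Jensen's inequality gives $B\le A\le\frac15\ln3.5<0.26$. ∎

Combining Eqs. (5), (7) and (11), every admissible background satisfies the exact identity

$$\boxed{\ r(k)=\frac{16\,\epsilon}{\theta^2}\,\exp\big(T[q_u]-B[g_u]\big)\quad\text{at }k\tau=1.\ }\tag{16}$$

As a check, linearize for constant $q$ and $g$. Then $\theta=1-q$, $T=-2(C+1)q$ and $B=-Cg$, where $C=\gamma_E+\ln2-2$. Equation (16) becomes the known result $r=16\epsilon[1+C(g-2\epsilon)]$ [8,9].

## III. Existence and Uniqueness of Exact $n_s(r)$ Attractors

Let $0<r_1\le0.15$, and let $f$ be continuous on $(0,\infty)$, with

$$\tfrac14\min(r,r_1)\le1-f(r)\le\tfrac1{10}.\tag{17}$$

A curve given only on $(0,r_1]$ can be extended by a constant.

We must also say what the spectrum does after the curve has been traversed. Fix a smooth function $0\le\chi\le1$, with $\chi(u)=1$ for $u\le0$ and $\chi(u)=0$ for $u\ge1$. We require

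$$1-n_s(k)=\chi(\ln k)\,\big[1-f(r(k))\big]\quad\text{for all }k>0,\qquad r(1)=r_1 .\tag{18}$$

The unit of $k$ is arbitrary, since $a$ can be rescaled.

**Theorem.**

*(i) Problem (18) has an admissible solution, with a real-analytic potential and $\epsilon<0.016$. For all $k\le1$ it obeys $n_s(k)=f(r(k))$ and $r(k)\le1.28\,r_1$. Also $r\to0$ as $k\to0$, so every point of the curve with $0<r\le r_1$ is attained.*

*(ii) Suppose $f$ is Lipschitz in $\ln r$, with $|r\,df/dr|\le1/10$. Then the admissible solution is unique, up to a constant factor in $V$ and a shift or reflection of $\phi$. The iteration (20) below converges to it with ratio at most $0.9$. Moreover, suppose two admissible backgrounds have the same $r(1)$ and obey $n_s=f(r)$ for $|\ln k|\le\Delta$. Then*

$$|\ln\epsilon(u)-\ln\tilde\epsilon(u)|\le1.2\,e^{(|u|-\Delta)/4}.\tag{19}$$

*(iii) Suppose all derivatives of $f$ with respect to $\ln r$ are bounded, and $|r\,df/dr|\le10$. Then all $u$-derivatives of $\ln\epsilon$ are bounded for the solutions in (i). In particular $U$ and $z''/z$ are $O(\tau^{-2})$, and the modes are plane waves in the far past.*

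### A. Existence

Let $\mathcal K$ be the set of measurable pairs $(q,g)$ with $0\le q\le1/50$, $0\le g\le1/10$, and $g=0$ for $u\ge1$. Define a map $\Psi(q,g)=(\hat q,\hat g)$ of $\mathcal K$ into itself by

$$\begin{aligned}\rho(u)&=\ln r_1-T[q]+\int_0^u(g-2q)\,du, &\qquad \ell(u)&=\rho(u)+T[q_u],\\ \hat q(u)&=\min\Big\{\frac1{50},\ \frac{\theta(u)}{16}\,e^{\rho(u)+B[g_u]}\Big\}, &\qquad \hat g(u)&=\chi(u)\big[1-f(e^{\ell(u)})\big].\end{aligned}\tag{20}$$

For a solution of (18), $e^\rho=2H^2/(\pi^2P_s)$ and $e^\ell=r$. By Eq. (16), every admissible solution is a fixed point of $\Psi$.

*A fixed point exists.* The set $\mathcal K$ is convex, and it is compact and metrizable in the weak-* topology of $L^\infty$. Suppose $(q_n,g_n)\to(q,g)$ in this topology. Indefinite integrals then converge locally uniformly, and so do $\theta$ and $v$.

The angles $\Phi_n$ are equicontinuous. The functions $U_n$ converge weakly and are dominated by a multiple of $\tau^{-2}$. Every limit of $\Phi_n$ therefore solves the limiting integral equation, and $T$ converges by Eq. (8).

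The weights $W_n$ converge locally uniformly. They are bounded near $\kappa=0$ and constant beyond a fixed value of $\kappa$. The quadratic forms in (9) thus converge in norm, and so do their minimizers. The probability densities converge in $L^1$, so $B$ converges.

It follows that $\Psi(q_n,g_n)\to\Psi(q,g)$ pointwise and boundedly, hence weak-*. The Schauder–Tychonoff theorem provides a fixed point. Translation is weak-* continuous, so $\ell$ and $g$ are continuous at this fixed point.

*The cap $1/50$ is never reached.* Lemmas 1 and 2 give $|\ell-\rho|\le0.12$ and

$$2q\le\tfrac18e^{\rho+0.26}<0.163\,e^\rho .$$

Wherever $u\le0$ and $\rho\le\ln r_1+0.13$, condition (17) gives $g\ge\frac14e^{\rho-0.13}>0.219\,e^\rho$. At these points

$$\frac{d\rho}{du}=g-2q\ge\frac{e^\rho}{20}.\tag{21}$$

Since $\rho(0)\le\ln r_1+0.12$, a continuity argument extends (21) to all $u\le0$. Thus $\rho\to-\infty$ as $u\to-\infty$, and $e^\ell\le e^{0.24}r_1<1.28\,r_1$ for $u\le0$.

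For $u\ge0$ we have $\rho\le\rho(0)+1/10$. Everywhere, therefore,

$$0<q\le\tfrac1{16}\,r_1e^{0.48}<0.016 .$$

*The fixed point solves the problem.* Build $H$ and $a$ from $q$. Let $P$ be the spectrum with tilt $g$, normalized so that $e^\rho=2H^2/(\pi^2P)$. The equation $q=\theta e^{\rho+B}/16$ says that the pump (5) of this background equals the pump (11) supplied by Lemma 2.

Its exact scalar spectrum is therefore $P$. By Lemma 1 its exact tensor-to-scalar ratio is $e^\ell$. The equation $g=\hat g$ is then (18), and the background is admissible.

Finally, $z$ is real-analytic, and $(b,H)$ solves $b'=H$, $H'=z^2bH^2/2$. Thus $b$, $H$ and $\phi$ are real-analytic in $\tau$. Since $d\phi/du\neq0$, the potential $V(\phi)$ is real-analytic too. This proves (i). ∎

### B. Uniqueness and Stability

Take two pairs in $\mathcal K$. Let $\delta$ now denote their difference, and put $E=\|\delta q\|$ and $G=\|\delta g\|$. Using $\|h_u\|\le e^{|u|/4}\|h\|$ and the two lemmas,

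$$|\delta\rho|\le6E+4(G+2E)(e^{|u|/4}-1)\le(4G+8E)\,e^{|u|/4},$$

$$|\delta\ell|\le(4G+14E)\,e^{|u|/4},\qquad |\delta(\ln\theta+\rho+B)|\le(9G+9.4E)\,e^{|u|/4}.\tag{22}$$

The function $x\mapsto\min(1/50,e^x)$ has Lipschitz constant $1/50$. Under the hypothesis of (ii), the images therefore satisfy

$$\hat G\le0.4G+1.4E,\qquad \hat E\le0.18G+0.188E .\tag{23}$$

Hence $\hat G+2\hat E\le0.9\,(G+2E)$. The map $\Psi$ is a contraction of the complete metric space $\mathcal K$, which proves uniqueness and convergence.

Now take two admissible backgrounds as in (19). Both obey the equation $q=\hat q$, with $r_1$ replaced by their common $r(1)$. The estimates (22) require only $g\in\mathcal G$. The second inequality of (23) gives $E\le0.222\,G$.

Inside the band, $e^{-|u|/4}|\delta g|\le0.4G+1.4E\le0.72\,G$. Outside it, $e^{-|u|/4}|\delta g|\le0.1\,e^{-\Delta/4}$. So $G\le0.1\,e^{-\Delta/4}$. Equation (22) and $\epsilon=\theta q$ give $|\delta\ln\epsilon|\le12\,G\,e^{|u|/4}$, which is (19). ∎

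### C. Smoothness and the Vacuum

Regard $d=(\rho,\theta,\ln P_s,\chi)$ as given data. A solution obeys

$$g=\chi\big[1-f(e^{\rho+T[q_u]})\big],\qquad q=\frac{\theta\,e^{\rho+A}}{16\,(1+\langle g_u\rangle/3)},\tag{24}$$

where $A$ and the averaging measure depend only on $\ln P_s$.

The right sides are smooth under bounded perturbations of $(q,g,d)$, uniformly in $u$. Indeed, $T$ comes from integral equations that depend analytically on $q$. Also, (9) is a coercive quadratic minimization whose weight changes by a bounded factor.

At fixed $d$, in the supremum norm, the first equation has Lipschitz constant $60$ in $q$. The second has constant $1/150$ in $g$. Their product is $0.4<1$. So $(q,g)$ depends on $d$ in a Lipschitz way, and smoothly by the implicit function theorem.

The system (24) commutes with translations in $u$. Applying the last statement to the translates of $d$ shows that $(q,g)$ has as many bounded derivatives as $d$ has. On the other hand,

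$$\frac{d\rho}{du}=g-2q,\qquad \frac{d\ln P_s}{du}=-g,\qquad \frac{d\theta}{du}=(1+q)\theta-1,$$

so $d$ has one more bounded derivative than $(q,g)$. By induction all derivatives are bounded. The logarithm of the second equation in (24) gives the same for $\ln q$, and Eq. (5) completes the proof of (iii). ∎

### D. The End of Inflation

These backgrounds inflate forever, so the potential must be modified at late times, as in Ref. [12]. Take a solution as in (iii) and follow it until any time $\tau_e$. Then let $\epsilon$ rise smoothly to $1$ within one $e$-fold, never decreasing by more than a factor of two. We claim that the spectra at the end of inflation obey

$$n_s=f(r)+O\big((k\tau_e)^2\big)\qquad(k\le1,\ k\tau_e\to0),\tag{25}$$

uniformly in $\tau_e$.

By (iii), $\tau^2U$ and its $u$-derivative are bounded. The integral equation for the plane-wave solution then bounds $\zeta$, $\zeta'/k$ and their $\ln k$-derivatives at $\tau=1/k$. By Eqs. (7) and (11), these bounds are constant multiples of the unmodified amplitude $|\zeta(0)|$. At later times,

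$$y^2\zeta'(\tau)=y^2\zeta'(1/k)+k^2\int_\tau^{1/k}y^2\zeta\,ds .$$

For $s\ge\tau$, both pumps satisfy $y(s)^2/y(\tau)^2\le{\rm const}\,(\tau/s)^2$. For $a$ this follows from $\theta\le1$. For $z$ it follows from Eq. (11), because $B$ is bounded and $P_s$ is nonincreasing. Gronwall's inequality gives $\zeta'=O(k^2\tau)|\zeta(0)|$.

The exit lasts a conformal time of at most $\tau_e$, and $y^2$ falls by at most a factor of two during it. So $\zeta'=O(k^2\tau_e)|\zeta(0)|$ there. The modified and unmodified final amplitudes therefore differ by a relative amount $O((k\tau_e)^2)$.

The derivative $k\,\partial_k\zeta$ obeys the same equation, with an extra source $2k^2y^2\zeta$ under the integral. It satisfies the same estimate, and (25) follows.

Since $d\ln a/du=1/\theta\le1.02$, the error in (25) is $O(e^{-1.96N})$ for a mode that leaves the horizon $N$ $e$-folds before the end.

## IV. Examples of Exact $n_s(r)$ Attractors and Their Phenomenology

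Any point of the curve can serve as the pivot. Rescaling $a$ places it at the observed wavenumber, and rescaling $V$ fixes the scalar amplitude. Neither operation changes $n_s$ or $r$.

The exact solutions reduce to the slow-roll ones in the far past. Equation (16) and the two lemmas give

$$\Big|\ln\frac{16\epsilon}{r}\Big|\le5\|g_u\|+9\|q_u\| .\tag{26}$$

If $f\to1$ as $r\to0$, the right side vanishes as $k\to0$. Then $e^\rho/r\to1$ and $d\rho/du=1-f-r/8+o(r)$, which is the flow behind Eq. (3).

### A. Model I: Attractors of the Form $n_s=1-\alpha r$

Reference [5] found these attractors viable for $0.68\le\alpha\le1.5$. Take $r_1=0.05$. For $r\le1.28\,r_1$ we have $r/4\le\alpha r\le0.096$, and we extend $f$ smoothly beyond that range. All three parts of the theorem apply.

For each such $\alpha$ and each choice of continuation, there is exactly one admissible model with $n_s(k)=1-\alpha r(k)$ for all $k\le1$. For example, $\alpha=1$ passes exactly through $(n_s,r)=(0.9743,\,0.0257)$, in agreement with Eqs. (1) and (2).

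As $u\to-\infty$ we have $d\rho/du\sim(\alpha-\frac18)e^\rho$. Equation (5) then gives

$$r\sim\frac{8}{(8\alpha-1)|u|},\qquad V=|\phi|^{\frac{2}{8\alpha-1}+o(1)} .$$

The monomial of Ref. [5] is thus the leading asymptotic form of the exact potential.

### B. Model II: Attractors of the Form $n_s=1-\beta r-\gamma\sqrt r$

For $\gamma>0$ and $\beta\ge0$, all the hypotheses hold once $r_1$ is small enough and $f$ is extended smoothly. We find $r\sim4/(\gamma u)^2$ as $u\to-\infty$. Hence $\int q\,du$ converges in the past, and the exact potential has a plateau.

Reference [5] used $\gamma=-10^{-7}$ and $0.68\le\beta\le0.98$. These curves satisfy (17) for $10^{-13}\le r\le0.064$. After modifying $f$ outside this range, the theorem applies with $r_1=0.05$. These ACT-compatible relations therefore also have exact realizations.

### C. Model III: Arbitrary Curves Through the ACT Region

The rectangle $0.96\le n_s\le0.99$, $0<r\le0.04$ lies inside the wedge (17). It contains the four-standard-deviation range of Eq. (1), combined with Eq. (2). By part (i), every continuous curve $n_s=f(r)$ in this rectangle is realized exactly, with no condition on its slope or monotonicity.

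For curves covered by part (iii), the exit can be placed 50–60 $e$-folds after the pivot. This number is a choice made through $\tau_e$. It is not fixed by the observable part of the curve, in line with the slow-roll comparison of Ref. [7].

## V. Conclusions

In this article we treated $n_s=f(r)$ as a condition on the exact linear spectra of canonical single-field inflation. We proved that it has a solution with a real-analytic potential for every continuous $f$ in a wedge containing the observed region. This extends the construction of Ref. [5] from a few functions to general ones, and it removes the slow-roll approximation. For $|rf'|\le1/10$ the potential is unique in the admissible class. Its dependence on the continuation of the curve is exponentially small, by Eq. (19).

The result has limits. The potential is given by a fixed point, not in closed form. The relation is exact before an exit is added, and it holds up to the error (25) afterwards. The constants are not optimal, and uniqueness for steeper curves remains open.
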